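# Counting the horizons of a rotating black hole that absorbs a gravitational wave pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact vacuum spacetimes in which a Kerr black hole of any subextremal spin absorbs a short pulse of gravitational waves, and we determine all embedded marginally outer trapped surfaces that enclose the hole. In each Kerr–Schild slice they are the solutions of one scalar elliptic equation, and their number is odd whenever they are nondegenerate. If the peak squared shear is below a sharp threshold, which lies between $\kappa/M$ and $4\kappa/3M$, there is exactly one such surface. Just above the threshold, pulses of arbitrarily small energy produce any odd number of concentric surfaces, and any prescribed sequence of pair creations and annihilations, all on one tube. Above a further sharp threshold the surfaces can cross. The event horizon is smooth and gains no generators.

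## I. INTRODUCTION

A black hole hit by strong gravitational radiation can have several marginally outer trapped surfaces (MOTSs) at once. Chu, Pfeiffer and Cohen [1] simulated a rotating hole whose mass more than doubled, and found as many as five. The surfaces were created and destroyed in pairs, their number stayed odd, and they lay on one spacelike tube that ran both forward and backward in time. The same paper showed that round MOTSs in the Vaidya spacetime become multiple when $dm/dv>1/2$. Spherical examples with matter had appeared in [2], and more elaborate patterns have since been found numerically for binaries [3,4].

The existing theory is mostly local. A strictly stable MOTS evolves into a tube that is nowhere timelike [5], and a marginally stable one generically marks a fold of the tube [6]. Booth, Cox and Okpala [7] have described the other bifurcations, with examples in families of exact solutions. Espinar [8] developed a degree theory for MOTSs of fixed genus in closed data sets of positive Ricci curvature. For dynamical vacuum solutions, An and He [9] construct MOTSs on ingoing null hypersurfaces, and the horizons of Schwarzschild have been located in second order perturbation theory [10]. We know of no earlier result that counts the MOTSs in spacelike slices of a dynamical vacuum solution through a jump of the apparent horizon.

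Here we obtain such a count, without symmetry and for every $|a|<M$. A wiggling slice can of course cut a spacelike tube many times, so we fix the slicing before choosing the pulse. The pulse has duration of order $\varepsilon$ and bounded shear $\sigma$, so its energy is of order $\varepsilon$. What matters is the peak flux $P=\sup|\sigma|^2$. We find constants $\Lambda_1<\Lambda_2\le\Lambda_3$, depending only on $M$ and $a$, such that the following hold for small $\varepsilon$.

- For every pulse, the number of enclosing MOTSs is odd whenever they are nondegenerate (Theorem 1).
- If $P<\Lambda_2$, they all lie on one tube that is nowhere timelike. If $P<\Lambda_1$, each slice contains exactly one (Theorem 2).
- With $P$ arbitrarily close to $\Lambda_1$, every pattern of folds occurs. In particular, there can be exactly $2N+1$ concentric MOTSs, for any $N$ (Theorem 3).
- Two MOTSs in one slice cannot cross if $P<\Lambda_3$, and this bound is sharp (Theorem 4).

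Section II gives the data and Sec. III solves the Einstein equations. Section IV finds all enclosing MOTSs, and Sec. V studies the tubes they form. Section VI treats the event horizon, and Sec. VII discusses the scope of the results. The Appendix contains the computations in Kerr.

## II. INITIAL DATA

Let $g_K$ be the Kerr metric, with radius $r$, horizon $r=r_+$, surface gravity $\kappa>0$ and Kerr–Schild time $t$. Near $S_0=\{t=0,\ r=r_+\}$ we use double null coordinates,

$$g=2e^m\,dv\,dx+\gamma_{AB}(d\omega^A+b^Adv)(d\omega^B+b^Bdv).\tag{1}$$

For $g_K$ they are fixed as follows. On the horizon $v=t$, and $\omega\in S^2$ labels the generators. Both are constant along the ingoing null normals to the sections of constant $v$. On $v=0$, the outgoing optical function $x$ is the affine parameter that increases outward and has $x=m=0$ on $S_0$. The coefficients are then analytic, and the horizon is $x=0$, where $b=0$ and $m=\kappa v$. By the Appendix,

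$$t=v-\alpha e^{\kappa v}x+O(x^2),\qquad \alpha(\omega)>0.\tag{2}$$

From now on $t$ and $r$ denote these fixed functions of $(v,x,\omega)$, whichever metric is used.

Put $D=\partial_v-\mathcal L_b$, $\chi=\frac12D\gamma$, $\theta=\operatorname{tr}\chi$, $\Pi=\frac12\partial_x\gamma$ and $w=\partial_xb$. Let $K$ be the Gauss curvature of $\gamma$. With the index of $w$ lowered, the Ricci components that we need are [11, Eqs. (27)–(29)]

$$\begin{aligned}
R_{AB}&=K\gamma-\nabla\nabla m-\tfrac12\nabla m\nabla m-\tfrac12e^{-2m}ww\\
&\quad-e^{-m}\big[\partial_x\chi+D\Pi+\theta\Pi+(\operatorname{tr}\Pi)\chi-2\chi\Pi-2\Pi\chi\big],\\
R_{xD}&=-\tfrac12\big(\partial_x\theta+D\operatorname{tr}\Pi+\partial_xDm+D\partial_xm+\Delta e^m-e^{-m}|w|^2\big)-\chi\cdot\Pi,\\
R_{xA}&=\tfrac12(\partial_x+\operatorname{tr}\Pi)(e^{-m}w)+\operatorname{div}\Pi-\nabla\operatorname{tr}\Pi-\tfrac12\nabla\partial_xm+\tfrac12\operatorname{tr}\Pi\,\nabla m,\\
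R_{DA}&=-\tfrac12(D+\theta)(e^{-m}w)+\operatorname{div}\chi-\nabla\theta-\tfrac12\nabla Dm+\tfrac12\theta\nabla m,\\
R_{DD}&=-D\theta-|\chi|^2+\theta Dm.
\end{aligned}\tag{3}$$

A subscript $0$ on $\gamma$, $w$ or $K$ denotes the Kerr value on $S_0$.

A *pulse* is a finite sum $\sigma(s,\omega)=\sum_ja_j(s)\sigma_j(\omega)$. Here $a_j\in C_c^\infty(-s_0,s_0)$, and the $\sigma_j$ are real analytic symmetric tensors that are trace free with respect to $\gamma_0$. We define

$$P=\sup|\sigma|^2,\qquad G(s,\omega)=\int_s^\infty|\sigma|^2\,ds',\qquad v_\pm=\pm s_0\varepsilon .$$

For functions of $(v,x,\omega)$, the notation $f=O(\varepsilon^j)$ means that $f$ and all its derivatives by $\varepsilon\partial_v$, $\partial_x$ and $\nabla$ are bounded by constants times $\varepsilon^j$. Constants may depend on $M$, $a$ and the pulse, but never on $\varepsilon$.

The short pulse scaling is modeled on [12,13]. As in [14], we prescribe radiation on the event horizon and solve toward the past. On $x=0$ we set

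$$m=\kappa v,\quad b=0,\quad \gamma=\Phi^2\gamma_0\,e^{2\varepsilon E(v/\varepsilon)},\qquad E(s)=-\int_s^\infty\gamma_0^{-1}\sigma\,ds'.$$

The shear $\sigma_\varepsilon$ of these data is $\sigma(v/\varepsilon)+O(\varepsilon)$, and it vanishes outside $[v_-,v_+]$. The constraint $R_{DD}=0$ becomes $\Phi''-\kappa\Phi'+\frac12|\sigma_\varepsilon|^2\Phi=0$, which we solve with $\Phi=1$ for $v\ge v_+$. The expansion $\theta_H=2\Phi'/\Phi$ of $x=0$ then satisfies

$$\theta_H=\int_v^\infty e^{\kappa(v-v')}\big(|\sigma_\varepsilon|^2+\tfrac12\theta_H^2\big)dv'=\varepsilon e^{\kappa v}G(v/\varepsilon,\omega)+O(\varepsilon^2).\tag{4}$$

The constraint $R_{DA}=0$ is a linear ordinary differential equation for $w$. With Kerr values at $v_+$, it gives $w=e^{\kappa v}w_0+O(\varepsilon)$. On $v=v_+$ we take Kerr data.

## III. EVOLUTIONS

**Proposition 1.** *There is $\delta_0>0$ such that, for all small $\varepsilon$, these data are attained by a smooth vacuum metric $g_\varepsilon$ of the form (1) on $|v|,|x|\le\delta_0$. It equals $g_K$ for $v\ge v_+$, and*

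$$g_\varepsilon-g_K=O(\varepsilon),\qquad\theta-\theta_K=O(\varepsilon).$$

In particular, the first derivatives of $g_\varepsilon$ are bounded uniformly in $\varepsilon$.

*Proof.* Put $Y=(\gamma,m)$, and in this paragraph and the next let $\nabla$ be a fixed connection on $S^2$. By (3), the equations $R_{AB}=R_{xD}=R_{xA}=0$ take the form

$$\partial_x\partial_vY=\mathsf A\,\partial_vY+F,\qquad\partial_xw=\mathsf B\,w+F',\qquad\partial_xb=w.\tag{5}$$

The matrices $\mathsf A,\mathsf B$ depend on $Y$ and $\partial_xY$. The term $F$ is affine in the first angular derivatives of $\nabla Y,\partial_xY,b,w$, with coefficients depending on $Y$ and these four quantities. The term $F'$ has the same form but does not involve $b$ or $w$. Take

$$U=(Y,\nabla Y,\partial_vY,b,w,\partial_xY)$$

as the unknown. Integrate the last entry in $v$ from $v_+$. Integrate the others in $x$ from $0$, using $\partial_x\nabla Y=\nabla\partial_xY$. This turns (5) into an equivalent integral equation

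$$U=U_0+\mathcal I\big[\mathsf C(U)\nabla U+\mathsf D(U)\big]$$

with analytic $\mathsf C,\mathsf D$.

We solve it by the weighted norm method of [15]. Keep $v\le v_+$ real, and let $x$ and $\omega$ be complex. For some $\delta_1>0$, the data $U_0$ and $\nabla U_0$ are holomorphic and bounded on $|x|,|\operatorname{Im}\omega|\le\delta_1$, uniformly in $\varepsilon$. Define

$$d=\delta_1-|\operatorname{Im}\omega|-\lambda(|v-v_+|+|x|),\qquad\|U\|=\sup_{d>0}\big(|U|+d^{1/2}|\nabla U|\big).$$

On a small fixed ball about $U_0$, the bracket is at most $Cd^{-1/2}$. By Cauchy's estimate its angular derivative is at most $Cd^{-3/2}$. Differences obey the same bounds with a factor $\|U-U'\|$. Since $d$ decreases at rate $\lambda$ along each path of integration, $\mathcal I$ converts these bounds into a bound $C/\lambda$ on the norm. For a large $\lambda$, independent of $\varepsilon$, we therefore have a contraction, and its fixed point is Lipschitz in $U_0$. Near $v_+$ the data are those of Kerr, so the solution is Kerr there.

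For the estimates we shrink the domain by fixed amounts, so that Cauchy's estimate controls all derivatives in $x$ and $\omega$. On $[v_-,v_+]$ the derivative $\partial_vY$ is bounded, so $Y$ is within $C\varepsilon$ of its Kerr value. The last two equations of (5) give the same for $w$ and $b$. We now restart the problem at $v_-$, where all data are within $C\varepsilon$ of Kerr. Lipschitz dependence extends the bound to $v\le v_-$.

Next read the first equation of (5) as a linear ordinary differential equation in $x$ for $\partial_vY$. If $(\varepsilon\partial_v)^i(Y,b,w)$ is bounded for $i\le j$, this equation bounds $(\varepsilon\partial_v)^j\partial_vY$. The other two equations then do the same for $w$ and $b$. By induction the solution is smooth in $v$, and $g_\varepsilon-g_K=O(\varepsilon)$.

Using $D\operatorname{tr}\Pi=\partial_x\theta+\operatorname{div}w$, the trace of $R_{AB}=0$ reads

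$$\partial_x\theta+\theta\operatorname{tr}\Pi=e^m\big(K-\tfrac12\Delta m-\tfrac14|\nabla m|^2\big)-\tfrac14e^{-m}|w|^2-\tfrac12\operatorname{div}w.\tag{6}$$

Its coefficients contain no $v$ derivative, so (4) gives $\theta-\theta_K=O(\varepsilon)$.

It remains to check the other Einstein equations. The contracted Bianchi identities [11, Sec. 5] reduce to

$$(D+\theta)R_{xx}=0,\qquad(\partial_x+\operatorname{tr}\Pi)R_{DA}=0,$$

and, once $R_{DA}=0$, to $(\partial_x+\operatorname{tr}\Pi)R_{DD}=0$. The component $R_{xx}$ vanishes on $v=v_+$, and the other two vanish on $x=0$. Hence all three vanish everywhere. ∎

Our spacetime is

$$\mathcal M=\{t\ge-t_0,\ r\ge r_+-\delta\}.$$

We choose $\delta$ small, as specified in Sec. IV C, and then $t_0\ll\delta$, both independent of $\varepsilon$. By (2), the part of $\mathcal M$ with $v\le v_+$ is then compact, and lies in the domain of Proposition 1 and in $r<r_++\delta$. We use $g_\varepsilon$ there and $g_K$ on the rest of $\mathcal M$.

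For small $\varepsilon$, the slices $\Sigma_t$ are spacelike and asymptotically flat, with uniformly bounded second fundamental form $\mathcal K$. The inner boundary is spacelike and acts as an excision surface, so $\mathcal M$ lies in the future development of $\Sigma_{-t_0}$.

## IV. MARGINALLY TRAPPED SURFACES

### A. Basic Definitions and Concepts

A smooth closed embedded surface $S\subset\Sigma_t$ is *enclosing* if it bounds a compact region together with the inner boundary. It may be disconnected and may have any genus. Let $l$ and $k$ be its outgoing and ingoing future null normals, with $g(l,k)=-1$. It is a MOTS if $\theta_{(l)}=0$, or equivalently if $H+\operatorname{tr}_S\mathcal K=0$, where $H$ is its mean curvature in $\Sigma_t$.

We use the following facts from [5]; see also [16]. In vacuum, the variation of $\theta_{(l)}$ on a MOTS along $Al-Bk$ is

$$L_SB-|\sigma^{(l)}|^2A,\tag{7}$$

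where $\sigma^{(l)}$ is the shear and $L_S$ is a linear operator with principal part $-\Delta_S$. Such operators have a real principal eigenvalue with a positive eigenfunction. If $L_S\psi>0$ for some $\psi>0$, then $L_S$ is invertible, and $L_SB\ge0$ implies $B>0$ or $B\equiv0$.

Restricting (7) to variations within $\Sigma_t$ gives the stability operator. The MOTS is *nondegenerate* if this operator is invertible. It is *strictly stable* or *unstable* if the principal eigenvalue is positive or negative.

### B. The Expansion of a Graph

Consider a surface $v=V(\omega)$, $x=X(\omega)$ with $X,\nabla X,\nabla V$ small. Its outgoing null normal can be taken to be $e^m[\nabla(x-X)+\zeta\nabla(v-V)]$, with spacetime gradients. Since $b$ vanishes at $x=0$, the coefficient $\zeta$ is quadratic in $X$ and $\nabla X$. The expansion is

$$\Theta=e^m\operatorname{tr}_S\big[\operatorname{Hess}(x-X)+\zeta\operatorname{Hess}(v-V)\big].$$

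From (1), $e^m\operatorname{Hess}x$ has components $\chi_{AB}$ along $(\partial_A,\partial_B)$ and $-\frac12(w_A+e^m\nabla_Am)$ along $(\partial_x,\partial_A)$, and it annihilates $D$. Therefore

$$\Theta=\theta-e^m(\Delta X+\nabla m\cdot\nabla X)-w\cdot\nabla X+Q,\tag{8}$$

with coefficients evaluated at $(V,X,\omega)$. Each term of $Q$ contains at least two factors from $X,\nabla X,\nabla V,\nabla^2X,\nabla^2V$, and at most one of them is a second derivative. Its coefficient is a smooth function of $\nabla X,\nabla V,g,\partial g$ and $b/x$, and so is $O(1)$.

Proposition 1 and (6) also give

$$\theta=\theta_H+xe^{\kappa v}\big(K_0-\tfrac14|w_0|^2-\tfrac12\operatorname{div}w_0\big)+x\,O(\varepsilon)+x^2O(1).\tag{9}$$

The linear part of (8) is thus governed by the operator $L_S$ of the Kerr section $S_0$,

$$L=-\Delta-w_0\cdot\nabla+K_0-\tfrac14|w_0|^2-\tfrac12\operatorname{div}w_0 .$$

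The Appendix gives a function $\psi>0$ with $L\psi>0$, so $L:W^{2,4}\to L^4$ is invertible. It also shows that the Kerr spheres $S_{t,r}$ of constant $t$ and $r$ have $\theta_{(k)}<0$. Their $\theta_{(l)}$ has the sign of $r-r_+$, with a simple zero at $r_+$.

### C. Locating All MOTSs

**Proposition 2.** *For small $\varepsilon$ and $t\ge t_0$, the only enclosing MOTS in $\Sigma_t$ is $r=r_+$. For $|t|\le t_0$, every enclosing MOTS is a graph $x=X(\omega)$ with $\|X\|_{W^{2,4}}\le C\varepsilon$.*

*Proof.* We first confine the surface. By (8), the perturbation changes the expansion of $S_{t,r}$ by at most $C\varepsilon+C(r-r_+)^2$. Choose $\delta$ so small that the quadratic term is less than half the Kerr expansion in magnitude for $0<|r-r_+|\le\delta$. Then $\theta_{(l)}$ has the sign of $r-r_+$ on every sphere with $|r-r_+|\ge C\varepsilon$.

Compare an enclosing MOTS $S$ with these spheres at the maximum and minimum of $r$ on $S$. The maximum principle gives $|r-r_+|\le C\varepsilon$ on $S$. For $t\ge t_0$ this shell is exactly Kerr, and the same comparison gives $r\equiv r_+$.

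We next bound the area $|S|$. Let $\nu$ be the outward unit normal of $S$ in $\Sigma_t$, and let $e$ be that of the spheres. Let $e^T$ be the part of $e$ tangent to $S$, and let $S_-\subset S$ be the set where $\nu\cdot e<0$. Since $H=-\operatorname{tr}_S\mathcal K$ is bounded, so is $\Delta_Sr$. Hence

$$\int_S|e^T|^2\le C\int_S|\nabla_Sr|^2=-C\int_S(r-r_+)\Delta_Sr\le C\varepsilon|S|.$$

The first variation identity $\int_S\operatorname{div}_Se=\int_SH\,\nu\cdot e$ can be written as

$$\int_SJ(\nu)=0,\qquad J(\nu)=\operatorname{tr}_{\nu^\perp}\nabla e+(\nu\cdot e)\operatorname{tr}_{\nu^\perp}\mathcal K .$$

The function $J$ is uniformly Lipschitz in $\nu$. Up to positive factors, $J(e)$ and $J(-e)$ are $\theta_{(l)}$ and $-\theta_{(k)}$ of the spheres. Thus $|J(e)|\le C\varepsilon$ and $J(-e)\ge c_0>0$. It follows that

$$J(\nu)\ge c_0\mathbf 1_{S_-}-C|e^T|-C\varepsilon,\qquad\text{so}\qquad|S_-|\le C\sqrt\varepsilon\,|S|.$$

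The radial projection $S\to S_{t,r_+}$ has degree one. Its Jacobian differs from $1$ by at most $C(\mathbf 1_{S_-}+|e^T|+\varepsilon)$. Therefore $|S|\le(1+C\sqrt\varepsilon)|S_{t,r_+}|$, and the area measure of $S$ converges to that of $S_{t,r_+}$ as $\varepsilon\to0$, uniformly in $S$ and $t$.

Now we use Allard's theorem [17]. It states that a surface through the center of a nearly Euclidean ball of radius $\varrho$ is a single graph, with $C^{1,1/2}$ bounds, in a definite smaller ball, provided that its area is close enough to $\pi\varrho^2$ and $\varrho|H|$ is small. The convergence of measures gives area ratios close to $1$ at a small fixed radius. The monotonicity formula needs only bounds on $H$ and on the first derivatives of the metric, and it extends this to all smaller radii.

We apply the theorem twice. The rescaled metrics $\varepsilon^{-2}g_\varepsilon$ are smoothly close to flat on unit balls. Allard's theorem and Schauder estimates there bound the second fundamental form of $S$ by $C/\varepsilon$. Since $g_\varepsilon-g_K=O(\varepsilon)$, the mean curvature of $S$ with respect to $g_K$ is then bounded. Allard's theorem for the fixed metric $g_K$ now gives uniform $C^{1,1/2}$ bounds at a fixed scale.

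Because $S$ lies in a shell of width $C\varepsilon$, it is a covering of $S_{t,r_+}$ with slope tending to zero. The area bound allows only one sheet, so $S$ is a graph $x=X(\omega)$. By (2) and (8),

$$|a^{AB}\nabla_A\nabla_BX|\le C(|\nabla X|+\varepsilon),$$

with $a^{AB}$ uniformly close to $\gamma_0^{AB}$. The $L^4$ elliptic estimate and $|X|\le C\varepsilon$ finish the proof. ∎

### D. The Horizon Equation

Put $\tau=t/\varepsilon$ and $X=\varepsilon\varphi$, with $\varphi$ in a large fixed ball $\mathcal B\subset W^{2,4}(S^2)$.

**Theorem 1.** *For small $\varepsilon$ and $|t|\le t_0$, the enclosing MOTSs in $\Sigma_t$ are exactly the graphs of the solutions $\varphi\in\mathcal B$ of*

$$\mathcal G_\varepsilon(\tau,\varphi):=L\varphi+G(\tau+\alpha\varphi,\omega)+\mathcal R_\varepsilon(\tau,\varphi)=0.\tag{10}$$

*The remainder $\mathcal R_\varepsilon$ and its first two derivatives in $(\tau,\varphi)$ are bounded by $C\varepsilon$ as maps into $L^4$. Every slice contains an enclosing MOTS. If all of them are nondegenerate, their number is finite and odd.*

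*Proof.* Set $\mathcal G_\varepsilon=\varepsilon^{-1}e^{-\kappa t}\Theta$. By (2), a graph in $\Sigma_t$ has

$$V/\varepsilon=\tau+\alpha e^{\kappa t}\varphi+O(\varepsilon).\tag{11}$$

Insert (4), (9) and (11) into (8). The factor $e^{\kappa t}$ may be dropped inside $G$, because $G$ varies only where $t=O(\varepsilon)$. This gives (10). Derivatives in $\tau$ and $\varphi$ act on the coefficients through $\varepsilon\partial_v$ and $\varepsilon\partial_x$, so they preserve the error bounds. Proposition 2 shows that no MOTS is missed. By elliptic regularity, the solutions are smooth and bounded in every $C^j$ uniformly in $\varepsilon$.

The map $L+\mathcal R_\varepsilon(\tau,\cdot)$ is $C^1$ close to $L$. Since $G$ is bounded and $\mathcal B$ is large, (10) is the fixed point equation for

$$\varphi\mapsto(L+\mathcal R_\varepsilon)^{-1}\big(-G(\tau+\alpha\varphi,\cdot)\big),$$

a compact map of $\mathcal B$ into its interior. The Leray–Schauder degree is $1$, so a fixed point exists. Nondegenerate fixed points are isolated and have index $\pm1$, which gives the last claim. ∎

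We will often subtract two solutions. Put $u=\varphi_1-\varphi_2$ and $c=\tau_1-\tau_2$, and write $\|u\|$ for the $W^{2,4}$ norm. Then

$$\|Lu-q(c+\alpha u)\|_{L^4}\le C\varepsilon(\|u\|+|c|),\qquad0\le q\le P,\tag{12}$$

where $q(\omega)$ is the average of $|\sigma|^2$ between the two values of $\tau+\alpha\varphi$. The same inequality holds for $(c,u)$ in the kernel of $d\mathcal G_\varepsilon$.

## V. MARGINALLY TRAPPED TUBES

### A. Basic Definitions and Concepts

A marginally trapped tube (MTT) is a hypersurface foliated by MOTSs. It is a dynamical horizon where it is spacelike and $\theta_{(k)}<0$ [18].

Let $\Lambda_1$ be the principal eigenvalue of

$$L\psi_1=\Lambda_1\alpha\psi_1,\qquad\psi_1>0.$$

The Appendix shows that $\kappa/M\le\Lambda_1\le4\kappa/3M$. Now consider bounded functions $q\ge0$ for which

$$Lu=q(c+\alpha u)\tag{13}$$

has a solution $(c,u)\ne0$ such that $c+\alpha u$ vanishes somewhere. Let $\Lambda_2$ be the infimum of $\sup q$ over all such $q$. Define $\Lambda_3$ in the same way, allowing only $c=0$.

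**Lemma 1.** *We have $\Lambda_1<\Lambda_2\le\Lambda_3<\infty$, and $\Lambda_3=3\Lambda_1$ if $a=0$. If $0\le q\le P<\Lambda_2$, then*

$$\|u\|+|c|\le C\big(\min|c+\alpha u|+\|Lu-q(c+\alpha u)\|_{L^4}\big),\tag{14}$$

*with $C$ independent of $q$. For $c=0$ this holds whenever $P<\Lambda_3$. For $c=0$ and $P<\Lambda_1$ it holds without the minimum term.*

*Proof.* Take a sequence with $\|u_n\|+|c_n|=1$ and $q_n$ bounded, along which the right side of (14) tends to zero. Along a subsequence, $q_n$ converges weak-$*$, $u_n$ converges uniformly and $c_n$ converges. The limit solves (13), and $c+\alpha u$ has a zero. The limit is nonzero because $L$ is invertible. This proves (14) and its version for $\Lambda_3$, and shows that both infima are attained.

Suppose that $0\le q\le\Lambda_1$. If $q<\Lambda_1$ on a set of positive measure, then $\psi_1$ is a positive supersolution of $L-\alpha q$ that is not a solution. So $L-\alpha q$ has a positive inverse. A nonzero solution of (13) then has $c\neq0$ and $cu\ge0$, and $c+\alpha u$ has no zero. If instead $q=\Lambda_1$ almost everywhere, pairing (13) with the positive adjoint eigenfunction gives $c=0$. Then $u$ is a multiple of $\psi_1$ and again has no zero. Hence $\Lambda_2>\Lambda_1$. The invertibility of $L-\alpha q$, together with the same compactness argument, gives the last claim of the lemma.

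Both $L$ and $\alpha$ are invariant under reflection in the equator. The odd extension of the principal Dirichlet eigenfunction of a hemisphere therefore shows that $\Lambda_3<\infty$. For $a=0$ we have $\alpha=1$, and $L$ has eigenvalues $[\ell(\ell+1)+1]\Lambda_1$. The $\ell=1$ harmonics give $\Lambda_3\le3\Lambda_1$. If $\sup q<3\Lambda_1$, the second eigenvalue of $L-q$ is positive, so any kernel element is a ground state and has no zero. ∎

### B. Dynamical Horizons

The next argument parametrizes all solutions by one scalar. This idea comes from the Ambrosetti–Prodi problem [19,20].

**Theorem 2.** *Let $P<\Lambda_2$ and let $\varepsilon$ be small. Then the enclosing MOTSs of all slices foliate a single smooth embedded MTT, and those in any one slice are nested. Orient the MTT by increasing $v$.*

*(a) Every leaf has $\theta_{(k)}<0$. The MTT is spacelike along the whole leaf if the shear is nonzero somewhere on it, and null along the leaf otherwise. The area never decreases.*

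*(b) A leaf is strictly stable if $t$ has positive derivative there, and unstable if the derivative is negative. The MTT is spacelike wherever the derivative is not positive.*

*(c) If $P<\Lambda_1$, every slice contains exactly one enclosing MOTS, and the apparent horizon never jumps.*

*Proof.* For small $\varepsilon$, (12) and (14) give

$$\min|c+\alpha u|\ge c_0(\|u\|+|c|)\tag{15}$$

for differences of solutions and for kernel elements of $d\mathcal G_\varepsilon$. Taking $c=0$ shows that MOTSs in one slice are nested. If $P<\Lambda_1$, the last part of Lemma 1 gives uniqueness and nondegeneracy in each slice, which proves (c).

Fix a point $\omega_*$ and put $s_*=(\tau+\alpha\varphi)(\omega_*)$. The differential of $(\mathcal G_\varepsilon,s_*)$ is Fredholm of index zero, and by (15) it is injective at every solution. The solution set is therefore a compact one-dimensional manifold with local coordinate $s_*$. By (15), $s_*$ is also injective on it. For $|\tau|$ beyond a fixed bound we have $q=0$ in (12), so there is exactly one solution for each such $\tau$. The manifold thus embeds in $\mathbb R$ and has two boundary points, at $t=\pm t_0$. It is a single arc.

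Let a dot denote $d/ds_*$. By (11),

$$\dot V/\varepsilon=\dot\tau+\alpha\dot\varphi+O(\varepsilon)(\|\dot\varphi\|+|\dot\tau|).$$

Here we used $t=O(\varepsilon)$ where $q\neq0$, and $\|\dot\varphi\|\le C\varepsilon|\dot\tau|$ where $q\equiv0$. So (15) gives $\dot V>0$ at every $\omega$, and the MTT is embedded. For $t\ge t_0$ it continues as the Kerr horizon.

Write the normal part of the variation as $Al-Bk$, with $l$ close to $D$. The same estimate gives $A>0$. By (7),

$$L_SB=|\sigma^{(l)}|^2A.\tag{16}$$

By (8), the coefficients of $L_S$ are within $C\varepsilon$ of those of $L$, so $L_S\psi>0$. Hence $B>0$ everywhere on the leaf, unless $\sigma^{(l)}\equiv0$, in which case $B\equiv0$. The variation has squared norm $2AB$ and changes the area at the rate $-\int B\theta_{(k)}$. Since $\theta_{(k)}$ is within $C\varepsilon$ of its negative Kerr value, (a) follows.

Finally, $\dot t=A\,l(t)-B\,k(t)$ with $l(t),k(t)>0$. So $\dot t\le0$ forces $B>0$. Eliminating $A$ from (16) gives

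$$\Big(L_S-\frac{k(t)}{l(t)}|\sigma^{(l)}|^2\Big)B=\frac{|\sigma^{(l)}|^2}{l(t)}\,\dot t .$$

The operator on the left is the stability operator, up to positive factors. If $B>0$, its principal eigenvalue has the sign of $\dot t$. If $B\equiv0$, then $\dot t>0$ and the operator is $L_S$. This proves (b). ∎

### C. Multiple MTTs

The shear of a pulse must vanish somewhere on each sphere. The following lemma shows that this does not restrict the patterns we can produce.

**Lemma 2.** *Let $f(s,\omega)\ge0$ be bounded, measurable, compactly supported and continuous in $s$. There are pulses $\sigma_n$, with a common $s_0$, such that $\limsup_n\sup|\sigma_n|^2\le\sup f$ and $|\sigma_n|^2\to f$ in $L^4(S^2;C^0(\mathbb R))$. If $\sqrt f$ is smooth, the convergence can be taken in $L^4(S^2;C^2(\mathbb R))$.*

*Proof.* Multiply $\sqrt f$ by a trace free tensor of unit norm, defined away from the poles. Cut off near the poles and mollify. Then approximate the smooth result in $C^2$ by finite sums of products with analytic angular factors. ∎

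Since $W^{2,4}\subset C^0$, the corresponding maps $(\tau,\varphi)\mapsto G(\tau+\alpha\varphi,\cdot)\in L^4$ converge in $C^1$ on bounded sets, and in $C^2$ in the smooth case.

**Theorem 3.** *Let $\Lambda>\Lambda_1$. Let $T:\mathbb R\to\mathbb R$ be smooth, with $T(y)=y$ for large $|y|$ and with only nondegenerate critical points. There is a pulse with $P<\min(\Lambda,\Lambda_2)$ such that, for all small $\varepsilon$, the function $t/\varepsilon$ along the MTT of Theorem 2 has the same sequence of nondegenerate maxima and minima as $T$ and no other critical points. Its critical values can be made as close to those of $T$ as we wish.*

*In particular, for every $N$ there is such a pulse for which $\Sigma_0$ contains exactly $2N+1$ enclosing MOTSs and no slice contains more. They are concentric, and alternately strictly stable and unstable.*

Minima of $t$ are pair creations and maxima are annihilations. The theorem also shows that the threshold in Theorem 2(c) is sharp.

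*Proof.* Put $h=\alpha\psi_1$, normalized so that $\min h=1$. Choose $\eta\in(0,1)$ with $\Lambda_1/(1-\eta)<\min(\Lambda,\Lambda_2)$. Choose $\beta\in C_c^\infty(\mathbb R)$ with $T'+\eta\beta^2>0$ everywhere, and define

$$\mu(y)=\int_y^\infty\beta^2,\qquad s(y,\omega)=T(y)-\mu(y)h(\omega).$$

Then $\partial_ys=T'+\beta^2h>0$, so we may define a flux $f$ by

$$f\big(s(y,\omega),\omega\big)=\frac{\Lambda_1\beta^2h}{T'+\beta^2h}\le\frac{\Lambda_1}{1-\eta}.$$

Its square root is smooth and compactly supported. Its integral $G=\int_s^\infty f$ satisfies $G(s(y,\omega),\omega)=\Lambda_1\mu h$. Hence

$$\tau=T(y),\qquad\varphi=-\mu(y)\psi_1\tag{17}$$

solves $L\varphi+G(\tau+\alpha\varphi,\omega)=0$ for every $y$. Along this curve $s_*$ increases through all real values. By Lemma 1 there are no other solutions, and $(L\varphi+G,s_*)$ has invertible differential along the curve.

Replace $f$ by $|\sigma_n|^2$ from Lemma 2, with $n$ large, and then take $\varepsilon$ small. By Theorem 1, $\mathcal G_\varepsilon$ is $C^2$ close to the model map on any given bounded set. The inverse function theorem gives an arc of solutions that is $C^2$ close to (17) on a large compact interval of $s_*$. By Theorem 2 this arc is part of the one MTT. Outside the interval $q=0$, and $t$ has no critical points. Nondegenerate critical points persist under $C^2$ small changes, which proves the first statement.

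For the second, take $T$ with $N$ positive maxima, $N$ negative minima and no other critical points. Then $T$ has exactly $2N+1$ zeros, all simple, and takes no value more often. Theorem 2(b) gives the stability. ∎

If $\beta$ is chosen to have no zeros on a large enough interval, all these MOTSs carry shear and lie on one dynamical horizon. The case $N=2$ then has the five concentric surfaces and the tube structure seen in [1].

### D. Crossing MOTSs

**Theorem 4.** *If $P<\Lambda_3$ and $\varepsilon$ is small, distinct enclosing MOTSs in one slice are disjoint. For every $\Lambda>\Lambda_3$ there is a pulse with $P<\Lambda$ such that, for all small $\varepsilon$, the slice $\Sigma_0$ contains two strictly stable enclosing MOTSs that cross.*

*Proof.* The first statement follows from (12) and Lemma 1 with $c=0$.

For the second, choose $q\ge0$ with $\sup q<\Lambda$ and a nonzero solution of $Lu=q\alpha u$ that has a zero. By the strong maximum principle, $u$ changes sign. Put

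$$\varphi_1=-C_1\psi_1,\qquad\varphi_2=\varphi_1+u,\qquad s_i=\alpha\varphi_i,$$

with $C_1$ so large that both $-L\varphi_i$ are positive.

Take $j\in C_c^\infty(0,1)$ with $j\ge0$, $\int j=1$ and $\sup j\,\sup q<\Lambda$. Between the graphs of $s_1$ and $s_2$, set

$$f=q\,j\Big(\frac{s-s_1}{s_2-s_1}\Big).$$

At larger $s$, beyond both graphs, add a long low bump whose integral at each $\omega$ is $\min_i(-L\varphi_i)$. Let $f=0$ elsewhere. Then $\sup f<\Lambda$, and $G=\int_s^\infty f$ satisfies $G(s_i,\omega)=-L\varphi_i$. So both $\varphi_i$ solve the model equation at $\tau=0$.

Since $f$ vanishes on both graphs, the linearization at each is $L$. By Lemma 2, Theorem 1 and the implicit function theorem, both solutions persist for a pulse with $P<\Lambda$ and all small $\varepsilon$. Their linearizations are close to $L$, so they are strictly stable. Their difference is uniformly close to $u$, so it still changes sign. ∎

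## VI. THE EVENT HORIZON

The spacetime is exactly Kerr for $v\ge v_+$, so its future null infinity is complete. A point of the perturbed region with $x>0$ can follow $D$, at constant $x$, into the Kerr exterior. On the other hand, $\nabla x=e^{-m}D$ is future directed and null, so $x$ cannot increase along a future causal curve. No point with $x\le0$ escapes.

The event horizon is therefore exactly $x=0$. It is smooth, and each generator extends back to the initial slice, so no new generators enter while the MOTSs are created and destroyed. Its area is nondecreasing by (4). Smoothness results for more general spacetimes settling to Kerr are given in [21,22].

The event horizon also anticipates the pulse. For $-t_0\le t\le-C\varepsilon$, Eq. (10) has the single solution $\varphi=-L^{-1}G(-\infty,\cdot)+O(\varepsilon)$. Since $\partial_xr=e^{\kappa v}/\psi$ on the horizon, the apparent horizon lies at

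$$r_+-r=\varepsilon\,e^{\kappa t}\,\psi^{-1}L^{-1}G(-\infty,\cdot)+O(\varepsilon^2).$$

To leading order, the gap between the two horizons thus closes toward the past at the rate $\kappa$. This is the rate that [1] expected but did not verify.

## VII. DISCUSSION

We have proved that multiple horizons need only a sufficiently high peak flux. The total energy can be arbitrarily small, and the number of horizons is unbounded even when the flux barely exceeds $\Lambda_1$.

For $a=0$ we have $\Lambda_1=1/4M^2$. A uniform flux at this level carries the power $\frac1{8\pi}\int|\sigma|^2dA=\frac12$. Our threshold is therefore the rotating vacuum counterpart of the Vaidya condition $dm/dv>1/2$ in [1]. It tends to zero with $\kappa$, so a nearly extremal hole can be made to jump by a very weak flux. Theorem 4 shows that the concentric picture has a limit: for $a=0$ it can fail once the flux exceeds three times the jump threshold.

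The results concern short pulses that are completely absorbed, and embedded MOTSs that enclose the hole. They do not cover the large mass increase or the generalized harmonic slicing of [1], and they do not count self-intersecting surfaces such as those in [3]. The thresholds refer to Kerr–Schild slices. We have not computed $\Lambda_2$, and we do not claim that it is sharp for Theorem 2.

## APPENDIX: SPHERES IN THE KERR SPACETIME

Use ingoing Kerr coordinates with polar angle $\vartheta$, and put

$$\rho^2=r^2+a^2\cos^2\vartheta,\quad\Delta_K=r^2-2Mr+a^2,\quad\mathcal A=(r^2+a^2)^2-\Delta_Ka^2\sin^2\vartheta.$$

Write $B_+=r_+^2+a^2=2Mr_+$ and $\psi=\rho^2/B_+$, the latter evaluated at $r_+$. Then $\kappa=(r_+-M)/B_+$.

On the horizon, $\nabla r=\psi^{-1}\partial_v$, so $\partial_xr=e^{\kappa v}/\psi$. The identity $g(\nabla t,\nabla t)=-(1+2Mr/\rho^2)=2e^{-m}\partial_vt\,\partial_xt$, valid on the horizon, gives (2) with

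$$\alpha=\frac12\Big(1+\frac{2Mr_+}{\rho^2}\Big),\qquad\alpha\psi=1-z,\qquad z=\frac{a^2\sin^2\vartheta}{2B_+}\in\Big[0,\frac14\Big].$$

The sphere $S_{t,r}$ has area density $\sqrt{\mathcal A}\sin\vartheta$. By stationarity and axisymmetry, its expansion along a normal $n$ is $n(r)\,\partial_r\log\sqrt{\mathcal A}$, and $\partial_r\mathcal A>0$. Moreover $k(r)<0$ and $-2\,l(r)k(r)=\Delta_K/\rho^2$. Hence $\theta_{(k)}<0$, and $\theta_{(l)}$ has the sign of $r-r_+$ on $\mathcal M$.

With $l$ normalized to $\partial_v$ on $S_0$, we have $l(r)=\kappa(r-r_+)$ to first order. The sphere $S_{0,r}$ has $X=(r-r_+)\psi$ to first order. Therefore

$$L\psi=\kappa\,\partial_r\log\sqrt{\mathcal A}\,\Big|_{r_+}=\frac\kappa M\Big(1-\frac{r_+-M}{r_+}\,z\Big)>0.$$

The ratio $L\psi/(\alpha\psi)$ lies between $\kappa/M$ and $4\kappa/3M$. Pairing with the positive adjoint eigenfunction shows that $\Lambda_1$ is a weighted average of this ratio, so it obeys the same bounds.
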